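\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\theoremstyle{remark}
\newtheorem{claim}{Claim}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{The sharp bound for extending free pencils to threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

A fibration of an ample divisor tends to be the trace of a fibration of the ambient variety, and one would like to know exactly how positive the divisor must be to guarantee this. Let $X$ be a smooth projective $n$-fold over an algebraically closed field $k$, of characteristic zero unless we say otherwise. Let $Y\subset X$ be an effective ample divisor, and let $\phi:Y\to\PP^1$ be a morphism with general fiber $F$. Set
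$$d=Y^n,\qquad f=F\cdot Y^{n-2}.$$
We say that $\phi$ {\it extends} if it is the restriction of a morphism $X\to\PP^1$.

In high dimension no condition is needed. This was proved by Sommese \cite{So} for smooth $Y$, and by Litt \cite{Li} for arbitrary $Y$:

\begin{thm}[Sommese, Litt]\label{thm:SL}
If $n\ge4$, then $\phi$ extends.
\end{thm}

In dimensions two and three, numerical criteria were found by Serrano \cite{Se}, and for surfaces also by Reider \cite{Re}. Paoletti \cite{Pa} removed their auxiliary hypotheses:

\begin{thm}[Paoletti]\label{thm:Pa}
If $Y$ is reduced and irreducible and $d>(f+1)^2$, then $\phi$ extends.
\end{thm}

For $n=2$ this bound is optimal, as one sees by projecting a smooth plane curve from one of its points. It has been carried over to normal surfaces by Enokizono \cite{E1}. There remains the case $n=3$. Here there are cohomological criteria that apply when $\operatorname{Pic}X\simeq\operatorname{Pic}Y$ (see \cite[\S4]{LMS}), but as far as we know Theorem \ref{thm:Pa} has remained the best numerical one. We find the optimal bound, with no restriction on the divisor, and we describe the case of equality.

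\begin{thm}\label{thm:intro}
Let $X$ be a smooth projective threefold, and let $Y\subset X$ be an effective ample divisor, possibly reducible or nonreduced. Let $\phi:Y\to\PP^1$ be a morphism.

\noindent (i) If
$$d>\max\{4f,\ f^2+f+1\},$$
then $\phi$ extends.

\noindent (ii) Suppose that $f\ge3$ and $d=f^2+f+1$. Then $\phi$ fails to extend if and only if there are a smooth projective surface $T$, an ample line bundle $N$ on $T$ with $N^2=1$, a pencil $\Lambda\subset|N|$ and an extension of line bundles
$$0\to N'\to\cG\to N\to0,\qquad N'\equiv fN,$$
such that $X=\PP(\cG)$, $Y\in|\cO_{\PP(\cG)}(1)|$, and $\phi$ is given by the pull-back of $\Lambda$ away from its base curve.

\noindent (iii) For every $f\ge2$ there is a morphism $\phi$ which does not extend, with $Y$ smooth and very ample and $d=\max\{4f,f^2+f+1\}$.
\end{thm}

The maximum in (i) equals $f^2+f+1$ as soon as $f\ge3$. In particular, on a threefold $\phi$ always extends in the boundary case $d=(f+1)^2$, $f\ge2$, where \cite{Pa} leaves an alternative. Two small cases are not settled here. For $f=1$ the theorem gives extension when $d>4$, while a hyperplane section of the quadric threefold gives a counterexample with $d=2$; we do not know whether $d=3,4$ occur. We also do not classify the counterexamples with $(f,d)=(2,8)$.

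Away from $\PP^1$-bundles the bound can be roughly halved. If $Y$ is reduced and irreducible, $d>4f$, and $\phi$ does not extend, we find a multisection of $\phi$ of some degree $m<f/2$ such that
$$d\le\frac{f^3}{m(f-m)}$$
(Theorem \ref{thm:m}). Consequently, if $f\ge4$ and $X$ is not a $\PP^1$-bundle over a surface, then $d>f^3/(2f-4)$ is enough for extension. This is optimal for all even $f$. We also show that for normal $Y$ the bound in (i) holds on every normal $\mathbf Q$-factorial threefold (Theorem \ref{thm:sing}).

The proof starts as in \cite{Re} and \cite{Pa}. One attaches a rank two bundle to $\phi$, and Bogomolov's theorem produces a pencil on $X$ that induces $\phi$. In \cite{Pa} the base locus of this pencil is removed by the Hodge index theorem, which only sees a surface section of $X$. Instead, we count the sections of multiples of $Y$ according to their order of vanishing along a member of the pencil. On that member, the fiber of $\phi$ supplies a nef class that controls the count.

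Finally we consider characteristic $p$, where extension theorems are known under additional hypotheses (\cite{Pa}, \cite{Li}, \cite{E2}). Part (i) holds whenever $X$ lifts modulo $p^2$. Without such a hypothesis there is no bound at all: for every $p$ and every $n\ge2$ we construct smooth examples that do not extend, with $f$ fixed and $d$ arbitrarily large (Theorem \ref{thm:p}). Thus Theorems \ref{thm:SL} and \ref{thm:Pa} both fail in every positive characteristic.

\section{\bf Instability and volume estimates}

This section contains the tools for the proof. Line bundles are written additively, $\equiv$ denotes numerical equivalence, and $\PP(\cG)$ parametrizes rank one quotients. We begin with Bogomolov's theorem \cite{Bo}; see \cite[\S2]{Pa} for the passage to $n\ge3$.

\begin{thm}\label{thm:bog}
Let $L$ be an ample divisor on a smooth projective $n$-fold $X$, and let $\cE$ be a rank two bundle with $(c_1(\cE)^2-4c_2(\cE))\cdot L^{n-2}>0$. Then there is an exact sequence
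\begin{equation}\label{eq:bog}
0\to\cO_X(E)\to\cE\to\cO_X(D)\otimes\cJ_W\to0,
\end{equation}
where $W$ is empty or a local complete intersection of codimension two, and $(E-D)\cdot L^{n-1}>0$.
\end{thm}

The next lemma is in substance the numerical argument of \cite{Pa}.

\begin{lem}\label{lem:num}
In Theorem \ref{thm:bog}, suppose that $L=c_1(\cE)$. Put $d=L^n$, $f=c_2(\cE)\cdot L^{n-2}$ and
$$x=D\cdot L^{n-1},\qquad y=D^2\cdot L^{n-2},\qquad w=W\cdot L^{n-2}.$$
Then $2x<d$ and $x=f+y-w$. If $x>0$ and $y\ge y_0>0$, then $y<f-w$ and
$$d\le\frac{x^2}{y}\le\frac{(f-w+y_0)^2}{y_0}.$$
The last inequality is strict when $y>y_0$.
\end{lem}

\begin{proof}
The first assertions follow from $E=L-D$ and $c_2(\cE)=D\cdot E+W$. The Hodge index theorem gives $yd\le x^2$. Hence $y<x/2$, that is, $y<x-y=f-w$. Finally, $(c+t)^2/t$ is strictly decreasing for $0<t\le c$.
\end{proof}

For a real divisor class $\alpha$ on an integral projective surface $S$, we denote its volume by $\vol_S(\alpha)$ (\cite[\S2.2.C]{Lz}).

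\begin{defn}
Let $X$ be a smooth projective threefold with an ample divisor $L$ and a nonzero effective divisor $D$. For a prime divisor $S\subset X$, set
$$I(S)=3\int_0^\infty\vol_S(L-tD)\,dt\in[0,\infty].$$
\end{defn}

Part (a) below is a variant of the familiar slicing of the volume along a divisor (compare \cite{LM}).

\begin{lem}\label{lem:vol} ($\operatorname{char}k\ge0$)

\noindent (a) If $D\sim S_1+\dots+S_r$ with the $S_i$ prime, not necessarily distinct, then $L^3\le\sum_iI(S_i)$.

\noindent (b) Let $P$ be a nef $\mathbf Q$-divisor on a resolution of $S$, with $P^2>0$ and $P\cdot D>0$. Then
$$I(S)\le\frac{(P\cdot L)^3}{(P^2)(P\cdot D)}.$$
\end{lem}

\begin{proof}
(a) Let $D_i=S_1+\dots+S_i$, and choose a positive integer $c$ with $(L-cD)\cdot L^2<0$. Then $H^0(X,lL-lcD)=0$ for $l>0$. Subtracting one prime divisor at a time, we get
$$\frac{h^0(X,lL)}{l^3/6}\le 3\sum_{i=1}^r\int_0^c\frac{h^0(S_i,\,lL-\lfloor lt\rfloor D-D_{i-1})}{l^2/2}\,dt .$$
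The integrands are uniformly bounded. By Fatou's lemma it suffices to show that, for fixed $t$, the upper limit of the $i$-th integrand as $l\to\infty$ is at most $\vol_{S_i}(L-tD)$.

Let $G$ be a divisor and $q$ a positive integer such that $G/q-(L-tD)$ is ample. For $l\gg0$ the divisor $\lceil l/q\rceil G-(lL-\lfloor lt\rfloor D-D_{i-1})$ is base point free, so the upper limit is at most $\vol_{S_i}(G/q)$. Now let $G/q$ tend to $L-tD$ and use the continuity of the volume.

(b) If $L-tD$ is big on $S$, then $P\cdot(L-tD)>0$. The Hodge index theorem, applied to $P$ and to the positive part of the Zariski decomposition of $L-tD$, gives
$$\vol_S(L-tD)\le(P\cdot L-tP\cdot D)^2/P^2.$$
Integrate over $0\le t\le(P\cdot L)/(P\cdot D)$.
\end{proof}

\begin{rem}\label{rem:stein}
If a pencil has no fixed component, then the components of a general member are numerically equivalent to one another. Indeed, they are the images of general fibers of the Stein factorization of the resolved pencil. This holds in any characteristic.
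\end{rem}

The following lemma will identify the extremal threefolds.

\begin{lem}\label{lem:scroll}
Let $L$ be an ample divisor on a smooth projective threefold $X$. Suppose that the base scheme of a pencil in $|D|$ is a smooth rational curve $R$ with $L\cdot R=1$ and $D\cdot R=0$. Then $(X,L)=(\PP(\cG),\cO(1))$ for an ample rank two bundle $\cG$ on a smooth projective surface $T$. The curve $R$ is a fiber, and the pencil is pulled back from $T$.
\end{lem}

\begin{proof}
Let $T$ be the component containing $R$ of the normalized space of rational curves on $X$. Let $U\to T$ be the universal $\PP^1$-bundle and $q:U\to X$ the evaluation map (\cite[II.2]{Ko}). Since $L\cdot R=1$, the variety $T$ is projective. The normal bundle $\cO_R(D)^{\oplus2}$ is trivial. Hence $R$ corresponds to a single point of $T$, $\dim T=2$, and $q$ is \'etale along the fiber over that point.

A curve of the family which meets $R$ meets every member of the pencil. It has degree zero on $D$, so it lies in every member, and therefore equals $R$. It follows that $q$ is birational.

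Suppose that $q$ is not finite. Then a complete one-parameter family of our curves passes through one point. It sweeps out an irreducible surface $\Sigma$, disjoint from $R$ by the previous paragraph. Every curve on $\Sigma$ is numerically proportional to $R$ (\cite[II.4.21]{Ko}), and $\Sigma\cdot R=D\cdot R=0$. Thus $\Sigma^2\cdot L=\Sigma\cdot D\cdot L=0$. As $D^2\cdot L=1$, the Hodge index theorem gives $\Sigma\cdot L^2=0$, which is impossible.

Hence $q$ is an isomorphism and $T$ is smooth. Take for $\cG$ the direct image of $\cO_X(L)$. Since $D$ has degree zero on the fibers, it comes from $T$, together with its sections.
\end{proof}

Lastly, here is a way to see that a given morphism does not extend. The notation is that of the introduction.

\begin{lem}\label{lem:rigid} ($\operatorname{char}k\ge0$)
Let $s_0,s_1\in H^0(X,D)$ define $\phi$ on a dense open subscheme of $Y$, and suppose that $D\cdot Y^{n-1}+f<d$. Then any extension of $\phi$ coincides with the rational map $[s_0:s_1]$.
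\end{lem}

\begin{proof}
Let the extension be given by sections $s_0',s_1'$ generating $\cO_X(D')$, so that $D'\cdot Y^{n-1}=f$. Since $Y$ has no embedded points, $s_0s_1'-s_1s_0'$ vanishes on $Y$. It is then zero, because $(D+D'-Y)\cdot Y^{n-1}<0$.
\end{proof}

\section{\bf Extension of pencils}

Throughout this section we write $A=\phi^*\cO_{\PP^1}(1)$ and $H=\cO_Y(Y)$. We first prove parts (i) and (ii) of Theorem \ref{thm:intro}; part (iii) is Example \ref{ex:sharp}.

\begin{thm}\label{thm:main}
Let $Y$ be an effective ample divisor on a smooth projective threefold $X$, and let $\phi:Y\to\PP^1$ be a morphism.

\noindent (i) If $d>\max\{4f,f^2+f+1\}$, then $\phi$ has a unique extension $\psi$, and the restriction $H^0(X,\psi^*\cO_{\PP^1}(1))\to H^0(Y,A)$ is injective.

\noindent (ii) If $f\ge3$ and $d=f^2+f+1$, then $\phi$ fails to extend exactly in the situation described in Theorem \ref{thm:intro}(ii).
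\end{thm}

\begin{proof}[Proof of (i)]
Uniqueness follows from Lemma \ref{lem:rigid}, and injectivity from $f<d$. We turn to existence.

Let $\cE$ be the dual of the kernel of the surjection $\cO_X^{2}\to A$ defined by $\phi$. It is a rank two bundle, and there is an exact sequence
$$0\to\cO_X^2\to\cE\to\cO_Y(H-A)\to0.$$
Thus $\cE$ has sections $e_0,e_1$ such that $e_0\wedge e_1$ is an equation for $Y$. On $Y$ they generate a subbundle $A\subset\cE|_Y$ with quotient $H-A$, and we may choose them so that $\phi=[e_0:e_1]$. The zero scheme of a general linear combination of $e_0$ and $e_1$ is $F$. Hence $c_1(\cE)=Y$ and $c_2(\cE)\cdot Y=f$.

Assume that {\it $d>4f$ and $\phi$ does not extend}. Theorem \ref{thm:bog} with $L=Y$ gives a sequence (\ref{eq:bog}), with $D+E=Y$. We use the numbers $x,y,w$ of Lemma \ref{lem:num}.

Let $s_0,s_1\in H^0(X,D)$ be the images of $e_0,e_1$. They are not both zero; let $Z$ be the scheme of their common zeros. If $\sigma$ is the composite $A\to\cE|_Y\to\cO_Y(D)$, then $s_i|_Y=\sigma e_i$. Therefore $Z\cap Y$ is the zero scheme of $\sigma$, and $\phi=[s_0:s_1]$ on $Y\setminus Z$. As $\phi$ does not extend, $Z\neq\emptyset$, and so $x>0$. Outside $W$ the sequence (\ref{eq:bog}) splits locally, so there $e_0\wedge e_1$ lies in the ideal $(s_0,s_1)$. In other words,
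\begin{equation}\label{eq:ZY}
Z\setminus W\subset Y\quad\text{as schemes.}
\end{equation}

From now on assume also that
\begin{equation}\label{eq:big}
d\ge f^2+f+1.
\end{equation}
We must show that equality holds.

\begin{claim}\label{cl:y}
Either $y\le0$ and $x\le f$, or else $y=1$, $x=f+1$, $W=\emptyset$ and $f\ge2$.
\end{claim}

We apply Lemma \ref{lem:num}. If $y\ge2$, then $f\ge3$ and $d\le(f+2)^2/2<f^2+f+1$, against (\ref{eq:big}). If $y=1$, then $f-w\ge2$ and $d\le(f-w+1)^2$, so (\ref{eq:big}) forces $w=0$. The claim now follows from $x=f+y-w$.

\begin{claim}\label{cl:B}
$Z$ contains no divisor.
\end{claim}

Suppose that the divisorial part $B=\sum b_iB_i$ of $Z$ is nonzero. By (\ref{eq:ZY}) we have $B\le Y$. Set
$$x_B=B\cdot Y^2\ge1,\qquad f_B=\sum b_i\,(A\cdot H)_{B_i}\le f.$$
Since $\sigma$ vanishes on $B_i$, the map $\cE|_{B_i}\to\cO_{B_i}(D)$ factors through $H-A$. This map is onto outside $W$, and $D-(H-A)=A-E$. Hence
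\begin{equation}\label{eq:AE}
(A-E)|_{B_i}\ \text{ is effective, and is zero if }W=\emptyset.
\end{equation}
As $Y-tD=(1-t)Y+tE$, we obtain
$$\vol_{B_i}(Y-tD)\le\vol_{B_i}((1-t)H+tA)\qquad(t\ge0).$$
The class $A$ is nef with $A^2=0$. So the right hand side is $(1-t)^2H^2+2t(1-t)H\cdot A$ for $t\le1$, and it vanishes for $t\ge1$. Integration gives
\begin{equation}\label{eq:IB}
\sum b_iI(B_i)\le x_B+f_B.
\end{equation}

If $s_0$ and $s_1$ were proportional, we would have $D\sim B$, and Lemma \ref{lem:vol}(a) would give $d\le x+f<d/2+d/4$. So they define a pencil without fixed components in $|M|$, where $M=D-B$. Put
$$x_M=M\cdot Y^2\ge1,\qquad \nu=M\cdot D\cdot Y=M^2\cdot Y+M\cdot B\cdot Y.$$
Both terms of $\nu$ are nonnegative.

Suppose that $\nu=0$. Then this pencil is base point free, and each $B_i$ lies in one of its members. Choose a member $\Phi$ such that the part $B'$ of $B$ supported on $\Phi$ is nonzero. Let $c$ be the least rational number with $c\Phi\ge B'$. Some component $B_i$ of $B'$ does not occur in $c\Phi-B'$, and on it $-D\equiv c\Phi-B'$ is effective. By (\ref{eq:AE}), the class $A-H=(A-E)-D$ is then pseudoeffective on $B_i$. This makes $A$ big on $B_i$, which is absurd. Hence $\nu\ge1$.

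Let a general member of the pencil in $|M|$ have $r$ components, counted with multiplicity. By Remark \ref{rem:stein}, each such component $S$ has $S\cdot Y^2=x_M/r$ and $S\cdot D\cdot Y=\nu/r$. Lemma \ref{lem:vol}(b) with $P=Y|_S$ gives $I(S)\le x_M^2/(r\nu)$. By Claim \ref{cl:y} we have $x_B+x_M=x\le f+1$, and so $1\le x_M\le f$. Lemma \ref{lem:vol}(a) and (\ref{eq:IB}) now yield
$$d\le x_B+f_B+\frac{x_M^2}{\nu}\le 2f+1+x_M(x_M-1)\le f^2+f+1.$$
By (\ref{eq:big}) all these are equalities. Thus $x=f+1$, whence $W=\emptyset$ and $f\ge2$. Moreover $f_B=f$, $\nu=1$ and $x_M=f$. But then (\ref{eq:AE}) gives
$$f=D\cdot E\cdot Y=M\cdot E\cdot Y+B\cdot E\cdot Y=(x_M-\nu)+f_B=2f-1,$$
contradicting $f\ge2$. This proves Claim \ref{cl:B}.

\medskip
It follows that $Z$ is a complete intersection curve, of degree $Z\cdot Y=y$. By Claim \ref{cl:y} we have $y=1$, $x=f+1\ge3$ and $W=\emptyset$. Thus $Z$ is an integral curve, contained in $Y$ by (\ref{eq:ZY}). We rename it $R$. Since $\sigma$ vanishes on $R$, the subbundles $A$ and $E$ of $\cE|_R$ coincide. If $m$ denotes the degree of $\phi|_R$, we therefore have
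$$Y\cdot R=1,\qquad E\cdot R=m,\qquad D\cdot R=1-m.$$

Let $e$ be a general linear combination of $e_0$ and $e_1$, and let $S\in|D|$ be the divisor of its image. As $S\cdot D\cdot Y=1$, the surface $S$ is integral by Remark \ref{rem:stein}. On $S$ the section $e$ takes values in $\cO_S(E)$. Hence $F\in|\cO_S(E)|$ and $R\in|\cO_S(D)|$ are nonzero Cartier divisors on $S$, without common component. Their sum is ample, hence connected, and so $m=F\cdot R\ge1$.

\begin{claim}
Put $\epsilon=1/m$. Then $P=Y|_S-\epsilon R$ is nef on $S$.
\end{claim}

Let $C\subset S$ be an integral curve. If $C\not\subset F$, then $P\cdot C\ge0$, because $P\equiv(1-\epsilon)Y|_S+\epsilon F$. Every component of $F$ meets $R$ nonnegatively. So if $C\subset F$, then $R\cdot C\le R\cdot F=m$, and $P\cdot C\ge Y\cdot C-1\ge0$. This proves the claim.

\medskip
On $S$ we compute
$$P\cdot Y=x-\epsilon,\qquad P\cdot D=2-\epsilon,\qquad P^2=x-3\epsilon+\epsilon^2>0.$$
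Lemma \ref{lem:vol} gives
\begin{equation}\label{eq:key}
d\le\frac{(x-\epsilon)^3}{(2-\epsilon)(x-3\epsilon+\epsilon^2)}.
\end{equation}
Suppose that $m\ge2$, so that $\epsilon\le1/2$. Then $(x-\epsilon)/(2-\epsilon)\le(2x-1)/3$, and
$$(x+1)P^2-(x-\epsilon)^2=x(1-\epsilon+\epsilon^2)-3\epsilon>0.$$
Therefore
$$d\le\frac{(2x-1)(x+1)}3=f^2+f+1-\frac{(f-1)^2}{3},$$
against (\ref{eq:big}). So $m=1$, and (\ref{eq:key}) becomes
$$d\le\frac{f^3}{f-1}=f^2+f+1+\frac1{f-1}.$$
Since $d>4f$, this excludes $f=2$. Hence $f\ge3$ and $d\le f^2+f+1$, as required.
\end{proof}

\begin{proof}[Proof of (ii)]
In the situation of Theorem \ref{thm:intro}(ii), the pull-back $D$ of $N$ satisfies $D\cdot Y^2+f=2f+1<d$. The pencil $\Lambda$ has an isolated base point, so $\phi$ does not extend by Lemma \ref{lem:rigid}.

Conversely, suppose that $\phi$ does not extend. Since $d>4f$, the whole proof of (i) applies. It gives $m=1$, so $R\simeq\PP^1$ and $D\cdot R=0$. By Lemma \ref{lem:scroll}, $X=\PP(\cG)$ for an ample bundle $\cG$ on a surface $T$, and $Y\in|\cO(1)|$. Our pencil comes from a pencil $\Lambda\subset|N|$ on $T$, with a single base point $o$ lying under $R$. Writing $c_i=c_i(\cG)$, we have
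$$N^2=1,\qquad c_1\cdot N=f+1,\qquad d=c_1^2-c_2.$$
By the Hodge index theorem $c_1^2\le(f+1)^2$. Thus $c_2\le f$, and $c_1^2=d+c_2>4c_2$.

We next need the inequality $c_1^2\le(c_2+1)^2$, which goes back to Ballico (see \cite[Ch.~11]{BS}), together with its case of equality. Theorem \ref{thm:bog}, for the ample class $c_1$, gives
$$0\to N'\to\cG\to Q\otimes\cJ_{W'}\to0.$$
Since $\cG$ is ample, $Q\cdot c_1>0$. The inclusion of $N'$ defines an effective divisor on $X$, whose intersection number with $Y^2$ is $d-c_1\cdot N'=Q^2-\deg W'$. So $Q^2\ge1$. Lemma \ref{lem:num} now shows that $c_2>0$ and $c_1^2\le(c_2+1)^2$, with equality only if $W'=\emptyset$, $Q^2=1$ and $c_1\equiv(c_2+1)Q$. Consequently
$$f^2+f+1=c_1^2-c_2\le c_2^2+c_2+1.$$
Hence $c_2=f$, and all the above inequalities are equalities. We get $W'=\emptyset$ and $c_1\equiv(f+1)Q\equiv(f+1)N$. In particular $N$ is ample and $N'\equiv fN$.

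It remains to see that $Q\simeq N$. The section of $\cG$ defining $Y$ vanishes at $o$, because $R\subset Y$. Its image in $H^0(T,Q)$ is nonzero. Otherwise $Y$ would contain $\PP(Q)\simeq T$, and $\phi$ would extend the map given by $\Lambda$ across $o$. The divisor $C$ of this image passes through $o$, and it is integral since $C\cdot N=1$. The member of $\Lambda$ through a second point of $C$ must contain $C$, and hence equals $C$.
\end{proof}

\begin{exmp}\label{ex:sharp}
Let $f\ge2$ and $X=\PP(\cO_{\PP^2}(1)\oplus\cO_{\PP^2}(f))$. A general member $Y$ of the very ample system $|\cO(1)|$ is the blow-up of $\PP^2$ at $f$ collinear points. If $h$ is the class of a line and $E_1,\dots,E_f$ are the exceptional curves, then $H=(f+1)h-\sum E_i$. Thus $d=f^2+f+1$. The pencil $|h-E_1|$ defines a morphism whose fibers have degree $f$, and it does not extend by Lemma \ref{lem:rigid}.

A ruling of a smooth quadric in $\PP^3$ has $f=2$ and $d=8$, and does not extend. Together these examples prove Theorem \ref{thm:intro}(iii).
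\end{exmp}

When $Y$ is reduced and irreducible, the same estimate gives information in the whole range $d>4f$.

\begin{thm}\label{thm:m}
Let $Y$ be a reduced irreducible ample divisor on a smooth projective threefold $X$. Suppose that $d>4f$ and that $\phi$ does not extend. Then there is an effective Cartier divisor $R$ on $Y$ whose degree $m=A\cdot R$ over $\PP^1$ satisfies
$$1\le m<\frac f2,\qquad d\le\frac{f^3}{m(f-m)}.$$
If $m=1$, then $(X,\cO_X(Y))=(\PP(\cG),\cO(1))$ for a rank two bundle $\cG$ on a smooth surface, and $R$ is a fiber.
\end{thm}

\begin{proof}
We keep the construction that precedes (\ref{eq:big}). Since $x<d$, the scheme $Z$ does not contain $Y$. By (\ref{eq:ZY}) it is a curve, so $y\ge1$, and $f>y$ by Lemma \ref{lem:num}. Let $R=Z\cap Y\in|D-A|$ be the divisor of $\sigma$, so that $m=A\cdot D$. On the surface $Y$, the classes $D$ and $E-D$ have positive degree and positive squares, namely $y$ and $d-4f+4w$. The class $A$ is nef and numerically nonzero. By the Hodge index theorem, $m>0$ and $f-2m=A\cdot(E-D)>0$.

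Let $e$ be a general linear combination of $e_0$ and $e_1$, with zero scheme $F$. Let $S=\sum S_j\in|D|$ be the divisor of its image. By Bertini's theorem $F$ is reduced and $S$ is smooth outside $Z$. No component of $F$ lies in $Z$. The $S_j$ are general fibers of the Stein factorization of the pencil, whose base is dominated by $Y$. So the part $F_j$ of $F$ lying on $S_j$ is nonempty. The numbers $f_j=F_j\cdot Y$ are therefore positive, and their sum is $f$.

The components of $F$ are numerically equivalent in $X$, as one sees from the Stein factorization of $\phi$ on the normalization of $Y$. Hence $E$ is positive on each of them, and
$$D\cdot F_j=f_j\,\frac mf,\qquad E\cdot F_j=f_j\,\frac{f-m}f.$$

On the normalization of $S_j$, regard $e$ as a rational section of $\cO(E)$. Away from $W$ it is regular, with divisor $F_j$. It has no zero along a curve lying over $W$, since it does not vanish there as a section of $\cE$. Thus $F_j\sim E+W_j$, where $W_j$ is an effective Weil divisor having no component in common with $F_j$. In Mumford's intersection theory on normal surfaces, this gives $F_j\cdot C\ge E\cdot C>0$ for every component $C$ of $F_j$. So the numerical pull-back $P$ of $F_j$ to a resolution is nef, and $P^2\ge E\cdot F_j$. By Lemma \ref{lem:vol},
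$$d\le\sum_j\frac{f_j^3}{(D\cdot F_j)(E\cdot F_j)}=\frac{f^3}{m(f-m)}.$$

Now let $m=1$, so that $f\ge3$. By the Hodge index theorem, the intersection matrix of $H,A,D$ on $Y$ has nonnegative determinant. This reads $d\le2fx-f^2y$. As $x\le f+y$, we get
$$4f<d\le4f-(y-2)f(f-2),$$
and so $y=1$. Then $Z$ is an integral curve and $R=Z$. It maps isomorphically onto $\PP^1$, and $D\cdot R=y-m=0$. Lemma \ref{lem:scroll} completes the proof.
\end{proof}

\begin{cor}\label{cor:half}
Let $Y$ be a reduced irreducible ample divisor on a smooth projective threefold which is not a $\PP^1$-bundle over a surface. If $f\ge4$ and
$$d>\frac{f^3}{2(f-2)}=\frac{f^2}2+f+2+\frac4{f-2},$$
then $\phi$ extends.
\end{cor}

\begin{proof}
The right hand side is at least $4f$, and $m(f-m)\ge2(f-2)$ for $2\le m<f/2$.
\end{proof}

\begin{exmp}
Corollary \ref{cor:half} is optimal for every even $f\ge4$. Pull back the pencils of Example \ref{ex:sharp} to a double cover branched along a general divisor of large degree. The new threefold is of general type, both $d$ and $f$ are doubled, and Lemma \ref{lem:rigid} still rules out an extension. This gives $(f,d)=(4,16)$, and $d=f^2/2+f+2$ for all even $f\ge8$. A pencil of conics on a smooth cubic surface in $\PP^3$ gives $(f,d)=(6,27)$.
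\end{exmp}

We now allow $X$ to be singular. The argument is independent of Bogomolov's theorem. As in \cite{Li}, we try to extend $\phi$ to the infinitesimal neighborhoods of $Y$. An obstruction produces a curve with ample normal bundle. We then bound $d$ by expanding sections along that curve, in the manner of \cite{Ha}.

\begin{thm}\label{thm:sing}
Let $X$ be a normal projective threefold, and let $Y\subset X$ be a normal ample Cartier divisor. If $d>\max\{4f,f^2+f+1\}$, then $\phi$ extends to the complement of a finite subset of $X\setminus Y$. If $X$ is $\mathbf Q$-factorial, then $\phi$ extends to $X$.
\end{thm}

\begin{proof}
We may assume that $\phi$ is not constant. Suppose that, for some $r\ge1$, an extension $\phi_r:rY\to\PP^1$ of $\phi$ does not extend to $(r+1)Y$. The obstruction is a nonzero class
$$\eta\in H^1(Y,\phi^*T_{\PP^1}(-rH))=H^0(\PP^1,T_{\PP^1}\otimes R^1\phi_*\cO_Y(-rH)).$$
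Mumford's vanishing theorem for ample line bundles on normal surfaces \cite{Mu} gives $H^1(Y,-rH)=0$. Hence $R^1\phi_*\cO_Y(-rH)$ has no sections, and so no torsion. It follows that $\eta$ is nonzero on some component $C$ of a general fiber. That fiber is smooth, and $Y$ and $X$ are smooth along it. Put $h=H\cdot C$, so that $1\le h\le f$.

Let $C'$ be the connected component of the fiber of $\phi_r$ supported on $C$, and let $\cJ$ be its ideal in $X$. Locally $\cJ=(t_\alpha,\theta^r)$, where $\theta$ is an equation for $Y$ and the $t_\alpha$ are local liftings of the pull-back by $\phi_r$ of a parameter at $\phi(C)$. The bundle $\cN=((\cJ/\cJ^2)|_C)^\vee$ is therefore an extension
$$0\to\cO_C\to\cN\to\cO_C(rH)\to0.$$
Up to sign, both its class and $\eta|_C$ are represented by the cocycle $t_\alpha-t_\beta$. So the extension does not split.

Let $\mu_1\le\mu_2$ be the Harder--Narasimhan slopes of $\cN$, so that $\mu_1+\mu_2=rh$. If $\cN$ is semistable, both equal $rh/2$. Otherwise $\cN$ has a quotient line bundle of degree $\mu_1<rh/2$. The map from $\cO_C$ to this quotient is nonzero, and it is not an isomorphism since the extension does not split. So in the unstable case $1\le\mu_1<\mu_2$ are integers.

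Filter $H^0(X,lY)$ by the powers of $\cJ$. The sheaf $\cJ^j/\cJ^{j+1}$ has a filtration with quotients $\operatorname{Sym}^j\cN^\vee(-iH)$, $0\le i<r$. A semistable bundle of rank $\rho$ and slope $\mu$ on $C$ has at most $\rho\max\{\mu+1,0\}$ independent sections, and symmetric powers of a semistable bundle are semistable. In both cases we obtain
$$h^0(X,lY)\le r\sum_{a,b\ge0}\max\{lh-a\mu_1-b\mu_2+1,\,0\}=\frac{rh^3}{\mu_1\mu_2}\cdot\frac{l^3}6+O(l^2).$$
Thus $d\le rh^3/(\mu_1\mu_2)$.

In the semistable case this gives $d\le4h/r\le4f$. In the unstable case $rh\ge3$ and $d\le rh^3/(rh-1)$. For $h\le2$ the last quantity is at most $3h^2/2\le3f$. For $h\ge3$ it is at most $h^3/(h-1)<h^2+h+2$, and then $d\le f^2+f+1$. Each case contradicts the hypothesis.

So $\phi$ extends to the formal completion of $X$ along $Y$. Now $X$ has depth at least two at its closed points, and depth three at those of $Y$. By Grothendieck's Lefschetz theorem (\cite[Exp.~XII]{SGA}, see also \cite[\S2]{Li}), line bundles on the completion, and their sections, come from a Zariski neighborhood of $Y$. Hence $\phi$ extends to such a neighborhood, whose complement is finite because $Y$ is ample.

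The divisors of zeros and poles of the resulting rational function meet in a finite set. If they are $\mathbf Q$-Cartier, they must be disjoint, and we get a morphism on $X$.
\end{proof}

\begin{rem}
The projective cone over $(Y,H)$ shows that the finite set cannot be omitted in general.
\end{rem}

We turn to positive characteristic. The construction in (ii) below combines two known devices. The first is the quotient of a product with a supersingular elliptic curve by a vector field, used to produce multiple fibers in \cite{KU}. The second is the slicing argument of Kresch and Vistoli \cite{KV}.

\begin{thm}\label{thm:p}
Let $k$ be algebraically closed of characteristic $p>0$.

\noindent (i) Theorem \ref{thm:main}(i) holds over $k$ if $X$ lifts to $W_2(k)$.

\noindent (ii) For every $n\ge2$ there is an integer $f>0$ with the following property. For every $b\ge2$ there are a smooth projective $n$-fold $X$, a smooth irreducible ample divisor $Y\subset X$, and a morphism $\phi:Y\to\PP^1$ which does not extend, such that
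$$F\cdot Y^{n-2}=f,\qquad Y^n=npfb.$$
\end{thm}

\begin{proof}[Proof of (i)]
Langer \cite{La} proved that, on a smooth projective variety which lifts to $W_2(k)$, slope semistable sheaves of rank at most $p$ satisfy Bogomolov's inequality. So Theorem \ref{thm:bog} holds for $X$. The proof of Theorem \ref{thm:main}(i) makes no other use of the characteristic.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $X_0$ and $X_1$ be two copies of $\PP^1\times\PP^{n-1}$. Take affine coordinates $t$ and $u$, respectively, on the first factors, and homogeneous coordinates $z_1,\dots,z_n$ on the second. Map $X_0$ to $X_1$ by $u=t^p$. Let $Y_1\subset X_1$ be the ample divisor $z_1+u^bz_2=0$. Its inverse image $Y_0\subset X_0$ is the smooth connected divisor with equation
$$g=z_1+t^{pb}z_2.$$
We shall construct $X$ as a finite cover of $X_1$, of degree independent of $b$.

\medskip
{\it Step 1: a quotient by a vector field.}
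Let $G$ be the product of $2n$ copies of a supersingular elliptic curve. The invariant differential of such a curve is the differential of a rational function. So $G$ has a basis of invariant $1$-forms $dv_i,dv_i'$ ($1\le i\le n$), with $v_i,v_i'\in k(G)$. Let $\partial_i,\partial_i'$ be the dual vector fields. On $V=X_0\times G$ consider
$$\delta=g\,\frac{\partial}{\partial t}+\sum_{i=1}^nz_i\,(\partial_i+t^{pb-2}\partial_i').$$
On each chart $\{z_j=1,\ t\ne\infty\}$ this is a nowhere vanishing vector field. It kills $g$ and the $z_i$, and $(\partial/\partial t)^{p-1}t^{pb-2}=0$. Hence the derivation $\delta^p$ kills $t,z_i,v_i,v_i'$, and so $\delta^p=0$. On the charts with $t\ne0$, the field $t^{2-pb}\delta$ has the same shape in the coordinate $1/t$, up to a sign and a renaming. We denote it by $\delta$ as well.

On overlaps these fields differ by units. Their kernels therefore define a quotient $V\to\bar V$. Each field is a free action of $\alpha_p$, so locally
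\begin{equation}\label{eq:torsor}
\cO_V=\cO_{\bar V}[\tau]/(\tau^p-a),\qquad\delta=\partial/\partial\tau.
\end{equation}
Thus $V\to\bar V$ is flat of degree $p$, and $\bar V$ is smooth. Let $\operatorname{Fr}:G\to G'$ be the relative Frobenius. The map $V\to X_1\times G'$ factors through a finite morphism $\bar V\to X_1\times G'$ of degree $p^{2n}$. In particular $\bar V$ is projective.

Let $\pi:\bar V\to X_1$ be the projection, and set $\bar Y=\pi^*Y_1$. By (\ref{eq:torsor}), $\bar Y$ is the quotient of $Y_0\times G$ by $\delta$, and it is smooth and connected. Since $\delta t=g$ vanishes on $Y_0\times G$, the projection $t$ descends to a morphism
$$\bar\phi:\bar Y\to\PP^1,\qquad\bar\phi^{\,p}=u.$$
On the other hand $t\notin k(\bar V)$. So $u$ is not a $p$-th power in $k(\bar V)$, that is, $du\neq0$ on $\bar V$.

\medskip
{\it Step 2: a polarization independent of $b$.}
Choose a very ample $\Theta$ on $G'$ such that $\operatorname{Fr}_*\cO_G\otimes\Theta$ is globally generated. This choice does not involve $b$. Let $U\subset X_1$ be a standard affine chart, and regard $\cO_V$ and $\cO_{\bar V}$ as sheaves on $U\times G'$. There $\cO_V\otimes\Theta$ is globally generated, and $\delta^{p-1}:\cO_V\to\cO_{\bar V}$ is a linear surjection by (\ref{eq:torsor}). So $\cO_{\bar V}\otimes\Theta$ is globally generated too. As $\Theta$ is very ample on $G'$, its pull-back to $\bar V$ is therefore $\pi$-very ample. Embed $\bar V$ in a projective space by $\Theta+\pi^*L$, with $L$ sufficiently ample on $X_1$.

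\medskip
{\it Step 3: slicing.}
Let $X$ be the intersection of $\bar V$ with $2n$ general hypersurfaces of degree $n$. Put $Y=X\cap\bar Y$ and $\phi=\bar\phi|_Y$. By Bertini's theorem $X$ and $Y$ are smooth and irreducible, and $\dim X=n$. Also $du\ne0$ on $X$, since such an intersection can be made to pass through any given point with any given tangent space.

The fibers of $\pi$ have dimension $2n$ and depend on $n$ parameters. Containing a given variety of positive dimension imposes at least $n+1$ conditions on hypersurfaces of degree $n$. Hence each successive hypersurface lowers the dimension of all the fibers. So $X\to X_1$ is finite, and $Y$ is ample. The degree of $X\to X_1$ is
$$c=(np)^{2n}\,(\Theta^{2n}),$$
which does not depend on $b$. Using $\phi^p=u|_Y$, we find
$$Y^n=cnb,\qquad p\,(F\cdot Y^{n-2})=c.$$
These are the required invariants, with $f=c/p$.

Suppose finally that $\psi$ extends $\phi$. Then $\psi^p$ and $u$ both extend the morphism $\phi^p$, whose fibers have degree $c$. Since $2c<cnb$, Lemma \ref{lem:rigid} gives $\psi^p=u$ on $X$. This contradicts $du\ne0$.
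\end{proof}

\end{document}
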